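\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\noindent UDC 512.552.4

\begin{center}
\textbf{\large A short proof of the product theorem\\
for associative algebras of rank 3}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.}
Let $T^{(n)}$ be the ideal of an associative algebra generated by the
commutators of degree $n$. A theorem of S.\,V.~Pchelintsev states that
$T^{(m)}T^{(n)}\subseteq T^{(m+n-1)}$ in every algebra with three generators.
We give a short proof that uses only the Leibniz rule and the Jacobi identity
and is valid over any commutative ring of scalars. The argument also shows
that, when $3$ is invertible, an algebra of arbitrary rank satisfies all these
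inclusions as soon as it satisfies the one with $m=n=2$.

Bibliography: 10 titles.

\textit{Keywords:} Lie nilpotency, product theorem, commutator, alternating
function.

\section*{Introduction}

Algebras are associative and unital, over an arbitrary commutative unital
ring $K$. We use the following notation for an algebra $A$:

$[a,b]=ab-ba$ and $[a_1,\dots,a_n]=[[a_1,\dots,a_{n-1}],a_n]$, with products
and brackets of submodules understood as linear spans;

$V^{(1)}=A$ and $V^{(n+1)}=[V^{(n)},A]$;

$T^{(n)}=T^{(n)}(A)$ is the ideal generated by $V^{(n)}$.

\smallskip
V.\,N.~Latyshev [1] showed that $T^{(m)}T^{(n)}\subseteq T^{(m+n-2)}$ for
$m,n\ge2$. If $\frac16\in K$ and $m$ or $n$ is odd, this improves to
\[
T^{(m)}T^{(n)}\subseteq T^{(m+n-1)}. \tag{$*$}
\]
The odd case is due to R.\,K.~Sharma and J.\,B.~Srivastava [2] and was found
again in [3] and [4]. G.~Deryabina and A.~Krasilnikov [5] gave a short proof of
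it that needs only $\frac13\in K$. For even $m$ and $n$, the inclusion $(*)$
fails in general. R.~Dangovski [6] proved it for algebras with two generators
in characteristic $0$ and conjectured it for three generators.
S.\,V.~Pchelintsev proved it for three generators, first over infinite fields
of characteristic $\ne2,3$ [7, Theorem~1] and then over every $K$ [8]. This is
the \emph{product theorem} that we reprove here.

The proof in [7] quotes Latyshev's lemma, the odd case of $(*)$, the inclusion
$[T^{(k)},A,A]\subseteq T^{(k+2)}$, and the centrality of the Hall element
$[[x,y]^2,z]$ modulo $T^{(5)}$. It then treats the pairs $(2,2)$ and $(4,2)$
separately, the pairs $(m,2)$ by one induction, and the remaining even pairs by
another. (Our comparison is with [7]; of [8] we have seen only the abstract.)
We need just two of these facts, the case $(2,2)$ and the inclusion for
$[T^{(k)},A,A]$, and we obtain both from one short calculation. The
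simplification comes from the way we handle $T^{(2)}T^{(n)}$. Instead of
rearranging the entries of a long commutator, we let it act on the ideal
$T^{(2)}$ by successive brackets. These brackets are absorbed two at a time,
and the case $(2,2)$ absorbs the one that may be left over.

The individual tools are known. The skew-symmetry of \eqref{eq:three} below
goes back to Latyshev, and that of \eqref{eq:four} appears in
[5, Corollary~2.2] and [9, Lemmas~2.3 and~2.4]. Playing four alternating
variables against three generators is an idea from [7]. Identity
\eqref{eq:transfer} is used to pass from brackets to products in [6] and in the
exposition [10] of [3]. What we add is the observation that it can already be
applied at $m=2$, where it replaces the main part of the proof in [7].

In \S1 we prove the product theorem (Theorem~\ref{th:prod}) without relying on
any of the results above. In \S2 we draw two consequences: a criterion for
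$(*)$ in arbitrary rank (Theorem~\ref{th:crit}), and Pchelintsev's description
of the identities in three variables.

\section{Products of the ideals $T^{(n)}$ in rank 3}

Since $V^{(n+1)}\subseteq V^{(n)}$, we have $T^{(n)}=V^{(n)}A=AV^{(n)}$. The
Leibniz rule $[ab,c]=a[b,c]+[a,c]b$ gives
\begin{equation}\label{eq:sym}
[u,a]b+[u,b]a=[u,ab]+[u,b,a]\in V^{(i+1)}
\qquad (u\in V^{(i)};\ a,b\in A).
\end{equation}
The Jacobi identity $[u,[v,a]]=[u,v,a]-[u,a,v]$ gives, by induction on $r$, the
standard inclusion
\begin{equation}\label{eq:jac}
[U,V^{(r)}]\subseteq[U,\underbrace{A,\dots,A}_{r}]
\end{equation}
for every submodule $U$ of $A$.

A multilinear function is \emph{alternating} if it vanishes whenever two of its
arguments coincide. Vanishing on the coincidence of a given pair implies
skew-symmetry in that pair. Also, a totally skew-symmetric function that
vanishes on the coincidence of one pair is alternating. Neither statement
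involves division by $2$.

\begin{lemma}\label{l:alt}
Let $A$ be generated by three elements. Then every alternating multilinear
function $f\colon A^4\to A$ of the form $f(a,b,c,d)=[g(a,b,c),d]$ is zero.
\end{lemma}

\begin{proof}
The function vanishes on quadruples of generators, since two of them coincide.
For fixed $a,b,c$, the elements $d$ with $f(a,b,c,d)=0$ form a subalgebra,
namely the centralizer of $g(a,b,c)$. By skew-symmetry the same holds in each
argument. So the generators may be replaced by arbitrary elements, one argument
at a time.
\end{proof}

\begin{lemma}\label{l:brackets}
If $A$ is generated by three elements, then

{\rm a)} $[T^{(2)},A]\subseteq T^{(3)}$;

{\rm b)} $[T^{(k)},A,A]\subseteq T^{(k+2)}$ for all $k\ge2$.
\end{lemma}

\begin{proof}
Put $k=1$ for part a). In both parts we may factor out $T^{(k+2)}$, so we
assume that $V^{(k+1)}$ is central. Then for $w\in V^{(k)}$
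\begin{equation}\label{eq:three}
[[w,a]b,c]=[w,a][b,c].
\end{equation}
The left side is skew-symmetric in $a,b$ by \eqref{eq:sym}, and the right side
vanishes for $b=c$. Hence \eqref{eq:three} is alternating in $a,b,c$.

a) Here $w$ ranges over $A$, and \eqref{eq:three} also vanishes for $w=a$. Thus
it is alternating in $w,a,b,c$, and it is zero by Lemma~\ref{l:alt}. The
elements $[w,a]b$ span $T^{(2)}$, so $[T^{(2)},A]=0$.

b) Since $[w,c,d]=0$, the Leibniz rule gives
\[
[wb,c,d]=w[b,c,d]+[w,c][b,d]+[w,d][b,c].
\]
The last two terms cancel because \eqref{eq:three} is alternating. Fix
$u\in V^{(k-1)}$ and take $w=[u,a]$:
\begin{equation}\label{eq:four}
f(a,b,c,d):=[[u,a]b,c,d]=[u,a][b,c,d].
\end{equation}
As before, the first expression is skew-symmetric in $a,b$ by \eqref{eq:sym},
and the second vanishes for $b=c$. So $f$ is alternating in $a,b,c$. The Jacobi
identity, applied in the second expression, now gives
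\[
f(a,b,c,a)=-f(a,c,a,b)-f(a,a,b,c)=0.
\]
Thus $f$ is alternating in all four arguments, and $f=0$ by Lemma~\ref{l:alt}.
The elements $[u,a]b$ span $T^{(k)}$, so $[T^{(k)},A,A]=0$.
\end{proof}

The number of generators plays no further role.

\begin{lemma}\label{l:transfer}
Let $A$ be any algebra with property {\rm b)}. If
$[T^{(m)},A]\subseteq T^{(m+1)}$ for some $m\ge2$, then
$T^{(m)}T^{(n)}\subseteq T^{(m+n-1)}$ for this $m$ and all $n\ge2$.
\end{lemma}

\begin{proof}
We have
\[
[T^{(m)},V^{(n-1)}]\subseteq[T^{(m)},\underbrace{A,\dots,A}_{n-1}]
\subseteq T^{(m+n-1)}.
\]
The first inclusion is \eqref{eq:jac}. For the second, apply the hypothesis to
the innermost bracket if $n-1$ is odd, and apply b) to all other brackets in
pairs. Hence for $u\in T^{(m)}$, $v\in V^{(n-1)}$ and $a\in A$
\begin{equation}\label{eq:transfer}
u[a,v]=[ua,v]-[u,v]a\in T^{(m+n-1)},
\end{equation}
because both $u$ and $ua$ lie in $T^{(m)}$. The elements $[a,v]$ generate
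$T^{(n)}$ as a right ideal, and the lemma follows.
\end{proof}

\begin{theorem}[Pchelintsev]\label{th:prod}
Let $A$ be an associative algebra with three generators over a commutative
ring $K$. Then for all $m,n\ge1$
\[
T^{(m)}(A)\,T^{(n)}(A)\subseteq T^{(m+n-1)}(A).
\]
\end{theorem}

\begin{proof}
The cases $m=1$ and $n=1$ are trivial. By Lemma~\ref{l:brackets}, we may apply
Lemma~\ref{l:transfer} to the ideal $T^{(2)}$. This gives
$T^{(2)}T^{(m)}\subseteq T^{(m+1)}$ for all $m\ge2$. Therefore
\begin{equation}\label{eq:back}
[aw,b]=[a,b]w+a[w,b]\in T^{(m+1)}\qquad (w\in V^{(m)};\ a,b\in A),
\end{equation}
that is, $[T^{(m)},A]\subseteq T^{(m+1)}$. So Lemma~\ref{l:transfer} applies to
every $m\ge2$, which proves the theorem.
\end{proof}

\begin{remark}
The theorem also holds without a unit, since adjoining one does not change
$T^{(n)}$ for $n\ge2$. As noted in [7], it fails for four generators: in the
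Grassmann algebra over a field of characteristic $\ne2$ we have $T^{(3)}=0$,
while $[e_1,e_2][e_3,e_4]=4e_1e_2e_3e_4\ne0$.
\end{remark}

\section{Two consequences}

\subsection{Algebras of arbitrary rank.}

When $3$ is invertible, the pair $(2,2)$ is the only obstruction to the product
theorem. We have not seen this stated elsewhere.

\begin{theorem}\label{th:crit}
Let $\frac13\in K$, and let $A$ be an algebra with any number of generators.
If $T^{(2)}T^{(2)}\subseteq T^{(3)}$, then
$T^{(m)}T^{(n)}\subseteq T^{(m+n-1)}$ for all $m,n\ge1$.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{th:prod} uses only properties a) and b). Property a)
follows from the hypothesis by the identity in \eqref{eq:back} with $m=2$.
Property b) holds in every algebra when $\frac13\in K$ [9, Proposition~1.3].
Indeed, we showed without using the rank that the function \eqref{eq:four} on
$A/T^{(k+2)}$ is alternating. By the Jacobi identity,
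\[
3f(a,b,c,d)=f(a,b,c,d)+f(a,c,d,b)+f(a,d,b,c)=0. \qedhere
\]
\end{proof}

\subsection{Identities in three variables.}

For completeness we recover [7, Theorem~2], following the route taken there.
Let $K$ be a field and $F_3$ the free associative algebra on $x,y,z$. Fix an
ordered homogeneous basis $B$ of the Lie subalgebra generated by $x,y,z$. By
the Poincar\'e--Birkhoff--Witt theorem, the \emph{ordered} products
$b_1\cdots b_t$, where $t\ge0$, $b_i\in B$ and $b_1\le\dots\le b_t$, form a
basis of $F_3$. The \emph{weight} of a product $b_1\cdots b_t$, ordered or not,
is $1+\sum_i(\deg b_i-1)$.

\begin{corollary}
The ordered products of weight at least $n$ form a basis of $T^{(n)}(F_3)$.
\end{corollary}

\begin{proof}
All products of weight at least $n$ span an ideal $W_n$, and
$W_n\subseteq T^{(n)}$ by Theorem~\ref{th:prod}. Interchanging two adjacent
factors by $bb'=b'b+[b,b']$ changes a product by a combination of shorter
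products whose weight is greater by one. Hence $W_n$ is spanned by the ordered
products of weight at least $n$, and $[W_n,F_3]\subseteq W_{n+1}$. As
$W_1=F_3$, we get $V^{(n)}\subseteq W_n$, so $T^{(n)}=W_n$.
\end{proof}

\section*{References}

\begin{enumerate}

\item V.\,N. Latyshev, On the finite generation of a T-ideal with the element
$[x_1,x_2,x_3,x_4]$ (in Russian), \textit{Sibirsk. Mat. Zh.}, \textbf{6}:6
(1965), 1432--1434.

\item R.\,K. Sharma, J.\,B. Srivastava, Lie ideals in group rings,
\textit{J. Pure Appl. Algebra}, \textbf{63} (1990), 67--80.

\item A. Bapat, D. Jordan, Lower central series of free algebras in symmetric
tensor categories, \textit{J. Algebra}, \textbf{373} (2013), 299--311.

\item A.\,V. Grishin, S.\,V. Pchelintsev, On centres of relatively free
associative algebras with a Lie nilpotency identity, \textit{Sb. Math.},
\textbf{206}:11 (2015), 1610--1627.

\item G. Deryabina, A. Krasilnikov, On some products of commutators in an
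associative ring, arXiv:1812.03585.

\item R.\,R. Dangovski, On the maximal containments of lower central series
ideals, arXiv:1509.08030.

\item S.\,V. Pchelintsev, Relatively free associative algebras of ranks 2 and 3
with Lie nilpotency identity and systems of generators for some T-spaces
(in Russian), arXiv:1801.07771.

\item S.\,V. Pchelintsev, Relatively free associative Lie nilpotent algebras of
rank~3, \textit{Sib. \`Elektron. Mat. Izv.}, \textbf{16} (2019), 1937--1946.

\item C.\,W.\,G. Dias Jr, A. Krasilnikov, On Lie nilpotent associative
algebras, arXiv:1709.05728.

\item N. Abughazalah, P. Etingof, On properties of the lower central series of
associative algebras, arXiv:1508.00943.

\end{enumerate}

\end{document}
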